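\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\ad}{\mathbf A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\CG}{\mathcal G}
\newcommand{\CV}{\mathcal V}
\newcommand{\CL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
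\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Square root $p$-adic $L$-functions from one coordinate]{Square root $p$-adic $L$-functions: the one-variable measure from a single Serre--Tate coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

This note returns to Harris's construction \cite{H} of a $p$-adic function of one variable that interpolates square roots of central $L$-values for $U(n)\times U(n-1)$. Its purpose is to give a short proof of the main result of that paper, \cite[Theorem 7.4]{H}.

The plan of the construction goes back to the work of Harris and Tilouine on triple products \cite{HT}. Let $V'\subset V$ be hermitian spaces of signatures $(r,s-1)$ and $(r,s)$, and let $F$ be a holomorphic cusp form on $U(V)$. For each $b\geq 0$, a differential operator of order $b$ turns $F$ into a holomorphic form on $U(V')$, which can be integrated against a member of a Hida family. The theorem says that these periods, modified at $p$, are the values of a single element of Hida's Hecke algebra. The Ichino--Ikeda formula then converts the squares of their absolute values into central Rankin--Selberg $L$-values.

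The proof in \cite{H} starts from the $p$-adic differential operators of \cite{EFMV} and the congruences between them, and compares them with Maass operators at CM points. Following \cite{EHLS}, it splits the restricted operators into a holomorphic term and a remainder, and uses estimates on the ordinary projector to discard the remainder. Finally it patches together pairings defined at finite levels.

Our proof is organized around one matrix, the highest root vector $X=E_{1n}$. A commutator shows that the restriction of $X^bF$ to $U(V')$ is \emph{already holomorphic} (Lemma \ref{hol}). Thus there is no remainder, and no projection or estimate is needed. On the Igusa tower, $X$ is the derivative $q\,d/dq$ along one Serre--Tate coordinate. The expansion of $F$ in this coordinate is a power series with integral coefficients, in other words a measure on $\Zp$. This gives all the congruences at once, as congruences between classical forms (Theorem \ref{measure}). The $p$-adic $L$-function is then the finite sum \eqref{defL}.

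Several of these ideas have a history. Restricting holomorphic representations by means of normal derivatives is the method of Jakobsen and Vergne \cite{JV}. For scalar weights, Kobayashi and Pevzner \cite[Theorem 5.3]{KP} showed that normal derivatives need no correction terms for our pair of groups, and Lemma \ref{hol} is a highest weight version of that fact. For $GL(2)$, measures are obtained from Serre--Tate expansions in \cite{Br,LZZ}, and our description of Kummer groups is taken from Howe \cite{Ho}. The closest work is that of Graham, van Hoften and Howe \cite{GHH}, who construct formal group actions on Igusa varieties of Hodge type and relate them to Maass operators and to Hecke operators. They also discuss informally a family that they expect to be related to \cite{H}. The vector fields of \S\ref{frames} are found in their paper, and Lemma \ref{curve} is a pointwise case of their results, for which we give a direct proof. When $(r,s)=(2,1)$ or $(1,2)$ and the smaller group is $U(1,1)$, Harris, Hsieh and Yamana \cite{HHY} use Fourier--Jacobi expansions to obtain much more, including five variables and explicit Euler factors. What we add is the observation that Lemma \ref{hol} removes the main comparison step of \cite{H} in every signature, and that one curve is enough for the rest.

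No lemma of \cite{H} and no result on $p$-adic differential operators from \cite{EFMV,EHLS,GHH} enters the proof. Besides standard facts on automorphic forms and Shimura varieties, we use Serre--Tate theory as presented in \cite{K}. Like Harris, we take from Hida theory the objects that appear in the statement, and we quote the Ichino--Ikeda formula. The statement printed in \cite{H} leaves the modification at $p$ implicit and contains two slips of normalization; \S\ref{compare} explains how we read it.

\section{Shimura varieties for the two unitary groups}

Let $\CK$ be an imaginary quadratic field with an embedding $\iota:\CK\to\CC$, and let $p$ be a prime split in $\CK$. We fix an identification of $\CC$ with $\CC_p$, so that $\iota$ determines a prime $\fp$ above $p$. The two absolute values are written $|\cdot|$ and $|\cdot|_p$. Throughout, $\LL$ is a sufficiently large finite extension of $\Qp$, with ring of integers $\CO$.

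Let $V=V'\oplus\CK v_0$ be an orthogonal sum of hermitian spaces, where $V$ and $V'$ have signatures $(r,s)$ and $(r,s-1)$, with $r,s\geq1$ and $n=r+s$. Put $G=U(V)$ and $G'=U(V')$. We rescale the form so that $(v_0,v_0)=1$. Choose an orthogonal basis of $V'\otimes_{\CK,\iota}\CC$ consisting of $r$ vectors of norm $-1$ followed by $s-1$ vectors of norm $1$. Choose also a basis of $V'\otimes_\CK\CK_\fp$, and append $v_0$ to both. Over $\CC$ and over $\Qp$, the inclusion $G'\subset G$ becomes the upper left inclusion $GL(n-1)\subset GL(n)$.

Let $B=TN$ be the upper triangular Borel subgroup, and let $K_1(p^k)\subset GL(n,\Zp)$ be the inverse image of $N(\ZZ/p^k)$. A prime marks the corresponding object for $G'$. With $E_{ij}$ the elementary matrices, put
\[
X=E_{1n}\in\fg=\mathfrak{gl}_n(\CC),\qquad u(y)=1+yE_{1n}\in G(\Qp)\quad(y\in\Qp).
\]
These act on automorphic forms by differentiation at $\infty$ and by right translation at $p$. Note that $u(y)$ is central in $N(\Qp)$.

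\subsection{Holomorphic forms and their normal derivatives}

Write $\fg=\fp^+\oplus\fk\oplus\fp^-$, where $\fk=\mathfrak{gl}_r\oplus\mathfrak{gl}_s$ and $\fp^+$ is the upper right block. We identify a vector-valued form with its highest weight component. Thus a \emph{holomorphic form of weight} $\kappa=(\kappa_1,\dots,\kappa_n)$ is an automorphic form of $T$-weight $\kappa$ at $\infty$ that is killed by $\fp^-$ and by the $E_{ij}\in\fk$ with $i<j$. We assume that $\kappa$ is dominant for $\fk$ and that $\kappa_r-\kappa_{r+1}\geq n$. Such a form then generates the holomorphic discrete series $\DD_\kappa=\Sym(\fp^+)\otimes M_\kappa$, where $M_\kappa$ is the $\fk$-module of highest weight $\kappa$. For $b\geq0$ put
\[
\kappa'_b=(\kappa_1+b,\kappa_2,\dots,\kappa_{n-1}).
\]

\begin{lemma}\label{hol}
If $f$ is a holomorphic cusp form of weight $\kappa$ on $G$, then $(X^bf)|_{G'}$ is a holomorphic cusp form of weight $\kappa'_b$ on $G'$.
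\end{lemma}

\begin{proof}
The weight is clear. Let $Y=E_{ij}$, with $i,j<n$, be either in $\fp^-$, or in $\fk$ with $i<j$. We have $Yf=0$ and must show that $YX^bf=0$. If $j\neq1$, then $Y$ commutes with $X$. If $j=1$, then $Y\in\fp^-$, so $r<i<n$. In this case $[Y,X]=E_{in}$ is an upper triangular element of $\fk$, so it kills $f$, and it commutes with $X$. Hence
\[
YX^bf=X^bYf+bX^{b-1}E_{in}f=0.
\]

The cusp form $X^bf$ is bounded, so its restriction is square integrable. This restriction is zero or generates the discrete series $\DD_{\kappa'_b}$. It is therefore cuspidal, by Wallach's theorem \cite{W} that a square integrable automorphic form which is tempered at $\infty$ is a cusp form.
\end{proof}

The holomorphic differential operator called $\delta^{\kappa,\kappa'_b}$ in \cite{H} corresponds to a $\fg'$-homomorphism $\DD_{\kappa'_b}\to\DD_\kappa$. A vector of $T'$-weight $\kappa'_b$ in $\DD_\kappa$ has $T$-weight $\kappa+(b,0,\dots,0,-b)$, because the center acts by a character. This weight occurs only in $\Sym^b(\fp^+)\otimes M_\kappa$, where it is the highest weight, so it occurs once. The operator is therefore unique up to a scalar, and we normalize it as $\delta^{\kappa,\kappa'_b}=X^b$.

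\subsection{Moduli and frames}\label{frames}

We recall the moduli description in which an auxiliary elliptic curve absorbs the similitude factor; see \cite[\S\S3--4]{RSZ}. Fix an elliptic curve $E$ over a number field contained in $\LL$, with good reduction over $\CO$, and with an action of $\CO_\CK$ given by $\bar\iota$ on $\mathrm{Lie}\,E$. Fix neat tame levels $K^p$ and $K^{\prime p}=K^p\cap G'(\ad_f^p)$.

The Shimura variety of $G$ has a smooth model $Sh(V)$ over $\CO$, which classifies triples $(A,\lambda,\eta^p)$ up to prime-to-$p$ isogeny. Here $A$ is an abelian scheme with $\CO_\CK$-action of signature $(r,s)$, $\lambda$ is a compatible prime-to-$p$ polarization, and $\eta^p$ is a $K^p$-orbit of isometries from $V\otimes\ad_f^p$ to $\Hom_\CK(H_1(E,\ad_f^p),H_1(A,\ad_f^p))$. The group $E[\fp^\infty]$ is \'etale of height one. Put
\[
\CG(A)=\Hom(T_\fp E,A[\fp^\infty]),\qquad H(A)=\Hom(H_1^{dR}(E)_\iota,H_1^{dR}(A)_\iota).
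\]
Then $\CG(A)$ is a $p$-divisible group of height $n$ and dimension $r$. The bundle $H(A)$ has rank $n$, a Hodge subbundle $\Fil$ of rank $s$, and a Gauss--Manin connection $\nabla$.

In characteristic zero, let $Fr(V)$ be the tower of varieties classifying $(A,\lambda,\eta^p,\eta,e)$ up to isogeny. Here $\eta$ is a basis of the rational Tate module of $\CG(A)$, and $e=(e_1,\dots,e_n)$ is a basis of $H(A)$ whose last $s$ members span $\Fil$. The group $G(\Qp)$ acts on the right through $\eta$. Over $\CC$, an isometry of $\Hom_\CK(H_1(E,\QQ),H_1(A,\QQ))$ with $V$ turns $e$ into a matrix $g$, and
\[
Fr(V)(\CC)=G(\QQ)\backslash\bigl(\mathcal U\times G(\ad_f)\bigr)/K^p,\qquad \mathcal U=G(\RR)Q(\CC).
\]
Here $Q$ is the parabolic subgroup with Lie algebra $\fk\oplus\fp^-$, and $\mathcal U$ is open in $GL(n,\CC)$. A holomorphic cusp form is an algebraic section of an automorphic vector bundle, so it extends from $G(\ad)$ to a regular function on $Fr(V)$. This defines rationality of forms.

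Define an algebraic matrix of $1$-forms $\Gamma$ on $Fr(V)$ by $\nabla e=e\,\Gamma$. Betti classes are horizontal, so $\Gamma=g^{-1}dg$ on $\mathcal U$. In particular $\Gamma$ trivializes the tangent bundle, and the left invariant vector field $X$ has a purely algebraic description:
\begin{equation}\label{field}
X\text{ is the unique vector field on }Fr(V)\text{ along which }\nabla e=e\,E_{1n}.
\end{equation}
Thus $X$ preserves regular functions and their fields of rationality.

Finally, send $A'$ to $A'\times E$, and append $\mathrm{id}_E$ to each level structure and basis. This defines maps $Sh(V')\to Sh(V)$ and $Fr(V')\to Fr(V)$. Pullback along the second is restriction from $G(\ad)$ to $G'(\ad)$.

\section{$p$-adic modular forms and the operator $X$}

\subsection{Igusa towers}

Fix a homomorphism $\psi:\Qp\to\mu_{p^\infty}(\CC_p)$ with kernel $\Zp$. It determines the generator $(\psi(p^{-m}))_m$ of $\Zp(1)$. The Igusa tower $Ig(V)$ is the formal scheme, pro-\'etale over the ordinary locus, that classifies points of $Sh(V)$ together with an exact sequence
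\begin{equation}\label{ig}
0\to\mu_{p^\infty}^r\to\CG(A)\to(\Qp/\Zp)^s\to0 .
\end{equation}

Such a sequence determines a basis $e$. Let $D$ be the exact functor taking a $p$-divisible group to the Lie algebra of its universal vector extension \cite{M}, so that $D(\CG(A))=H(A)$. Let $e_1,\dots,e_r$ be the standard basis of $D(\mu_{p^\infty}^r)$. Let $e_{r+1},\dots,e_n$ be the unique lift to $\Fil$ of the standard basis of $D((\Qp/\Zp)^s)$. In the same way \eqref{ig} determines a basis $\eta$ of the Tate module, up to $N(\Zp)$. Hence any $N(\Zp)$-invariant regular function on $Fr(V)$ has a value at each $\CO_{\CC_p}$-point of $Ig(V)$. All of this is compatible with $A'\mapsto A'\times E$.

This evaluation is the usual map from classical forms to $p$-adic modular forms, which are bounded functions on the Igusa tower \cite[Ch.~8]{Hi}. We write $\CV'$ for the $\LL$-Banach space of cuspidal $p$-adic modular forms on $G'$ of tame level $K^{\prime p}$. A holomorphic cusp form on $G'$, rational over $\Qbar_p$ and fixed by $K^{\prime p}N'(\Zp)$, defines an element of $\CV'\otimes_\LL\Qbar_p$. If its weight is $\kappa'$, then $t\in T'(\Zp)$ acts on this element by $\kappa'(t)$ times right translation by $t$, since $t$ moves both $e$ and $\eta$.

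Let $\breve\CO$ be the completed maximal unramified extension of $\CO$. Every $\Fbar$-point of $Ig(V')$ has a canonical lift to $\breve\CO$, for which the sequence \eqref{ig} splits. Let $\mathcal C$ be the set of these lifts. Then
\begin{equation}\label{norm}
\|g\|=\sup_{z\in\mathcal C}|g(z)|_p\qquad(g\in\CV'\otimes_\LL\Qbar_p).
\end{equation}
Indeed, if $\|g\|=1$, then the reduction of $g$ is a nonzero function on the special fiber of a finite layer of the tower. That fiber is smooth, so the function is nonzero at some $\Fbar$-point.

\subsection{A curve through each canonical lift}

For a unit $q$, the Kummer extension of $\Qp/\Zp$ by $\mu_{p^\infty}$ is the $p$-divisible group
\[
\Kum_q=\{(w,a)\in\mathbb G_m\times\ZZ[1/p]\;:\;w^{p^m}=q^{p^ma}\text{ for }m\gg0\}\big/\langle(q,1)\rangle .
\]
We use two classical facts.
\begin{itemize}
\item[(ST1)] Deforming an abelian variety over $\Fbar$, or a homomorphism of such varieties, is equivalent to deforming the associated $p$-divisible group or homomorphism \cite[Theorem 1.2.1]{K}.
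\item[(ST2)] In an ordinary deformation, suppose that the extension of the \'etale factor with index $j>r$ by the multiplicative factor with index $i\leq r$ is $\Kum_{q_{ij}}$. Then $\nabla e_i=0$ and $\nabla e_j=\sum_{i\leq r}e_i\,dq_{ij}/q_{ij}$ \cite[\S2 and \S\S4.2--4.3]{K}.
\end{itemize}
The second is the $\fp$-part of Katz's formula for the universal deformation. Its sign depends only on the sign convention for the standard basis of $D(\mu_{p^\infty})$, which we fix accordingly.

Let $z\in\mathcal C$, with abelian scheme $A'$, and put $R=\breve\CO[[q-1]]$. The group $\CG(A'\times E)$ is split. Deform it over $R$ to
\[
\mu_{p^\infty}^{r-1}\times(\Qp/\Zp)^{s-1}\times\Kum_q,
\]
where $\Kum_q$ joins the factors with indices $1$ and $n$. Deform the $\bar\fp$-part of $(A'\times E)[p^\infty]$ by duality. By (ST1) and Grothendieck's algebraization theorem, we get a polarized abelian scheme $A_q$ over $R$, with all the structure classified by $Ig(V)$. Call this point $z_q$. Its specialization $z_1$ is the image of $z$.

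Let $f$ be a regular function on $Fr(V)$ over $\LL$, fixed by $K_1(p^k)$, and assume $\mu_{p^k}\subset\LL$. The point $z_q$ defines a morphism $\Spec R[1/p]\to Fr(V)/K_1(p^k)$, and hence a power series $f(z_q)\in R[1/p]$.

\begin{lemma}\label{curve}
With $\theta=q\,d/dq$, we have
\[
(Xf)(z_q)=\theta\bigl(f(z_q)\bigr),\qquad f(z_{\psi(y)})=(u(y)f)(z_1)\quad(y\in\Qp).
\]
\end{lemma}

\begin{proof}
By (ST2), $\nabla_\theta e_n=e_1$ and $\nabla_\theta e_i=0$ for $i<n$. This says that $\nabla_\theta e=e\,E_{1n}$. By \eqref{field}, the morphism defined by $z_q$ carries $\theta$ to $X$, which is the first identity.

For the second, note that the Tate module of $\Kum_{\psi(y)}$ has the basis
\[
\xi=(\psi(p^{-m}),0)_m,\qquad \xi_y=(\psi(yp^{-m}),p^{-m})_m .
\]
Choose $c\geq0$ with $p^cy\in\Zp$. Then $(w,a)\mapsto(w^{p^c},p^ca)$ is an isogeny $\Kum_{\psi(y)}\to\Kum_1$. Divide it by $p^c$. The resulting quasi-isogeny $\rho$ is the identity on the special fiber, on $\mu_{p^\infty}$ and on $\Qp/\Zp$, and it satisfies
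\[
\rho(\xi)=\xi,\qquad\rho(\xi_y)=\xi_0+y\xi .
\]
Extend $\rho$ by the identity on the other factors, and by the inverse of its dual on the $\bar\fp$-part. By (ST1), applied to a multiple of $\rho$, it comes from a quasi-isogeny $A_{\psi(y)}\to A_1$. This lifts the identity, so it respects the $\CO_\CK$-action, $\lambda$ and $\eta^p$. It carries $e$ to $e$ by functoriality of $D$, and $\eta$ to $\eta\,u(y)$ by the last display. Thus $z_{\psi(y)}$ and $z_1u(y)$ are the same point of $Fr(V)$ modulo $N(\Zp)$.
\end{proof}

\section{The measure attached to a holomorphic form}\label{meas}

From now on, $F$ is a holomorphic form of weight $\kappa$ in a cuspidal representation $\pi$ of $G(\ad)$. We assume that $F$ is rational over $\Qbar$ and fixed by $K^pB(\Zp)$; this includes every form of level $K^pGL(n,\Zp)$. We scale $F$ so that $|F|_p\leq1$ on $Ig(V)$. Being smooth, $F$ is fixed by some $K_1(p^k)$. We take $\LL$ to contain $\mu_{p^k}$ and a field of rationality of $F$.

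The functions $a\mapsto a^b\psi(ay)$, for $b\geq0$ and $y\in\Qp/\Zp$, form a basis of the $\Qbar_p$-valued locally polynomial functions on $\Zp$. Define a linear map $\varphi\mapsto F_\varphi\in\pi$ on this space by
\[
F_\varphi=X^bu(y)F\qquad\text{when }\varphi(a)=a^b\psi(ay).
\]
Each $u(y)F$ is a holomorphic cusp form fixed by $N(\Zp)$. By Lemma \ref{hol}, $F_\varphi|_{G'}$ is therefore a finite sum of holomorphic cusp forms, and it defines an element of $\CV'\otimes_\LL\Qbar_p$.

\begin{thm}\label{measure}
There is a $\CV'$-valued measure $\mu_F$ on $\Zp$, of norm at most $1$, such that for every locally polynomial $\varphi$,
\[
\int_{\Zp}\varphi\,d\mu_F=F_\varphi|_{G'}.
\]
\end{thm}

\begin{proof}
Let $z\in\mathcal C$. The series $F(z_q)$ is bounded by $1$ on the disc $|q-1|_p<1$, so it lies in $\breve\CO[[q-1]]$. By Mahler's theorem, $F(z_q)=\int q^a\,d\mu_z(a)$ for an $\breve\CO$-valued measure $\mu_z$ on $\Zp$. Apply $\theta^b$ and set $q=\psi(y)$. Lemma \ref{curve} gives
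\[
(X^bu(y)F)(z_1)=\int a^b\psi(ay)\,d\mu_z(a).
\]
Thus $F_\varphi|_{G'}$ takes the value $\int\varphi\,d\mu_z$ at $z$. By \eqref{norm}, $\|F_\varphi|_{G'}\|\leq\sup|\varphi|_p$ for all locally polynomial $\varphi$. The polynomials over $\LL$ are dense in $C(\Zp,\LL)$, so the map $\varphi\mapsto F_\varphi|_{G'}$ extends from them to a $\CV'$-valued measure. The same inequality shows that the extension has the stated value on every locally polynomial function.
\end{proof}

Let $\chi$ be a character of $(\ZZ/p^c)^\times$, with $c\geq1$, viewed as a function on $\Zp$ that vanishes on $p\Zp$. We write $F^\chi$ for the corresponding $F_\varphi$. By Fourier inversion,
\begin{equation}\label{twist}
F^\chi=p^{-c}\sum_{a\in(\ZZ/p^c)^\times}\ \sum_{y\in p^{-c}\ZZ/\ZZ}\chi(a)\psi(-ay)\,u(y)F .
\end{equation}
For trivial $\chi$ this is the \emph{$p$-depletion} $F-p^{-1}\sum_{j=0}^{p-1}u(j/p)F$. Since $tu(y)t^{-1}=u(t_1y)$, right translation by $t\in T'(\Zp)$ multiplies $F^\chi$ by $\chi(t_1)$. Theorem \ref{measure} gives
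\begin{equation}\label{moments}
\int_{\ZZ_p^\times}a^b\chi(a)\,d\mu_F(a)=(X^bF^\chi)|_{G'} .
\end{equation}

\section{Anti-ordinary families}\label{fam}

Put $\Lambda'=\CO[[T'(\Zp)]]$, and let $\tau$ be an anti-ordinary anti-holomorphic cuspidal representation of $G'(\ad)$. We recall the objects that Hida theory attaches to $\tau$; see \cite[Ch.~8]{Hi} and \cite[\S\S2.9, 7.1]{EHLS}. There is a local factor $\TT=\TT_\tau$ of the ordinary Hecke algebra, finite over $\Lambda'$, which acts on a direct summand $\CV'_\tau$ of $\CV'$. The module $\hat S=\hat S^{\mathrm{ord}}_\tau$ of anti-ordinary forms is the unit ball in the dual of $\CV'_\tau$, with the transposed action of $\TT$. By projecting onto $\CV'_\tau$, we regard its elements as linear forms of norm at most $1$ on $\CV'$.

\subsection{Specializations}

\begin{definition}
A family is an element $\mathbf f'=\sum_ih_i\otimes m_i$ of $\TT\otimes_{\Lambda'}\hat S$ such that $\sum_ihh_i\otimes m_i=\sum_ih_i\otimes hm_i$ for all $h\in\TT$.
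\end{definition}

A point $x:\TT\to\Qbar_p$ is \emph{of type} $(b,\chi)$, for $b\geq0$ and $\chi$ of finite order, if it induces the character $t\mapsto\kappa'_b(t)\chi(t_1)$ of $T'(\Zp)$. The classical points considered in \cite{H} are of this form. The expression
\[
\ell_x=\sum_ix(h_i)\,m_i
\]
is a well defined linear form on the eigenspace for this character in $\CV'\otimes_\LL\Qbar_p$. It factors through the ordinary projector and satisfies $\ell_x(hg)=x(h)\ell_x(g)$.

Write $P(f,f')=\int_{G'(\QQ)\backslash G'(\ad)}ff'$. Consider the holomorphic cusp forms on $G'$ of weight $\kappa'_b$ and level $K^{\prime p}K'_1(p^k)$ on which right translation by $t\in T'(\Zp)$ is multiplication by $\chi(t_1)$. They form a finite-dimensional space, on which $\ell_x$ is defined after extension of scalars. So there is a unique $f'_x=f'_{x,k}$ in the complex conjugate space such that
\begin{equation}\label{special}
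\ell_x(g)=P(g,f'_x)\quad\text{for all such }g .
\end{equation}
This anti-holomorphic, anti-ordinary form is the \emph{specialization of $\mathbf f'$ at $x$} in level $p^k$.

\subsection{The family given by the Gorenstein condition}\label{gor}

In \cite[\S5]{H} the algebra $\TT$ is finite and flat over $\Lambda'$, and two hypotheses serve to select a family. The Gorenstein hypothesis provides a $\TT$-linear isomorphism $\omega:\Hom_{\Lambda'}(\TT,\Lambda')\to\TT$. Under the minimality hypothesis, a generator $\hat m$ and a primitive vector $f'_S$ at the ramified places provide an element $m=\hat m^{-1}(f'_S)\in\hat S$.

Since $\TT$ is finite projective over $\Lambda'$, the map $\omega$ is a tensor $\sum_ih_i\otimes h'_i\in\TT\otimes_{\Lambda'}\TT$, with $\omega(\phi)=\sum_i\phi(h'_i)h_i$. Its $\TT$-linearity says that $\sum_ihh_i\otimes h'_i=\sum_ih_i\otimes hh'_i$. Therefore
\[
\mathbf f'=\sum_ih_i\otimes h'_im
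\]
is a family. For this family, $\ell_x(g)$ is obtained by applying $\omega$ to $h\mapsto m(hg)$ and evaluating at $x$. This is the contraction by $\hat m$, $\omega$ and $f'_S$ defined in \cite[\S6.2]{H}. We have no other use for the two hypotheses.

\section{Pairing the measure with a family}

Fix a family $\mathbf f'=\sum_ih_i\otimes m_i$. The restriction of $m_i\circ\mu_F$ to $\ZZ_p^\times$ is an $\CO$-valued measure, that is, an element of $\CO[[\ZZ_p^\times]]$. Lift it to $c_i\in\Lambda'$ along the surjection
\[
\Lambda'\to\CO[[\ZZ_p^\times]],\qquad[t]\mapsto\kappa'_0(t)[t_1],
\]
and define
\begin{equation}\label{defL}
L(F,\tau)=\sum_ic_ih_i\in\TT .
\end{equation}
We write $L(F,\tau,x)$ for its value at $x$.

\begin{thm}\label{period}
Let $x$ be of type $(b,\chi)$. Let $f'_x$ be the specialization of $\mathbf f'$ in any level $p^k$ such that $K'_1(p^k)$ fixes $F^\chi$. Then
\[
L(F,\tau,x)=P(X^bF^\chi,f'_x).
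\]
\end{thm}

\begin{proof}
On $\Lambda'$, the point $x$ is the above surjection followed by integration of $a^b\chi(a)$. By \eqref{moments}, $x(c_i)=m_i(g)$, where $g=(X^bF^\chi)|_{G'}$. Hence $L(F,\tau,x)=\ell_x(g)$. By Lemma \ref{hol}, $g$ is a holomorphic cusp form of weight $\kappa'_b$. It has level $K^{\prime p}K_1'(p^k)$ and character $\chi(t_1)$, so \eqref{special} applies.
\end{proof}

\section{Central values and the main theorem}

Let $\pi'$ be a cuspidal representation of $G'(\ad)$, and suppose that $\pi$ and $\pi'$ are everywhere tempered, with base changes $\Pi$ and $\Pi'$. Let $S\supset\{p,\infty\}$ be a finite set of places outside which all data are unramified. We use Tamagawa measures for periods and Petersson products. The measure on $G'(\ad)$ is factored so that the hyperspecial subgroups outside $S$ have volume $1$. With $\varepsilon$ the quadratic character of $\CK$, put $\Delta^S=\prod_{i=1}^nL^S(i,\varepsilon^i)$ and
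\begin{gather*}
\CL^S(\pi,\pi')=\frac{L^S(\frac12,\Pi\otimes\Pi')}{L^S(1,\Pi,As^{(-1)^n})\,L^S(1,\Pi',As^{(-1)^{n-1}})},\\
I^*_v(f_v,f'_v)=\int_{G'(\QQ_v)}\frac{\langle gf_v,f_v\rangle\,\langle gf'_v,f'_v\rangle}{\langle f_v,f_v\rangle\,\langle f'_v,f'_v\rangle}\,dg .
\end{gather*}
Let $-\beta$ be the total number of cuspidal constituents of $\Pi$ and $\Pi'$.

\begin{thm}[Ichino--Ikeda formula, {\cite[\S1.1.6]{BCZ}}]\label{II}
For nonzero factorizable $f\in\pi$ and $f'\in\pi'$, spherical outside $S$,
\[
|P(f,f')|^2=2^\beta\Delta^S\langle f,f\rangle\langle f',f'\rangle\,\CL^S(\pi,\pi')\prod_{v\in S}I^*_v(f_v,f'_v).
\]
\end{thm}

Put $\Sigma=S\setminus\{p,\infty\}$. Both sides are hermitian forms in each local vector. By polarization, the formula remains true when the components $f_\Sigma$ and $f'_\Sigma$ are not pure tensors. One then replaces $\prod_{v\in\Sigma}I^*_v$ by the same normalized integral $I^*_\Sigma$ over $\prod_{v\in\Sigma}G'(\QQ_v)$.

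\begin{thm}\label{main}
Let $F\in\pi$ be as in \S\ref{meas}. Let $\mathbf f'$ be a family, for example the one attached to $(f'_S,\hat m,\omega)$ in \S\ref{gor}, and let $L(F,\tau)\in\TT_\tau$ be given by \eqref{defL}. Let $x$ be a point of type $(b,\chi)$, take $f'_x$ as in Theorem \ref{period}, and put
\[
f=\delta^{\kappa,\kappa'_b}(F^\chi)=X^bF^\chi\in\pi .
\]
Suppose that $f'_x$ belongs to a cuspidal representation $\tau_x$, and that $\pi$ and $\tau_x$ are everywhere tempered. Suppose also that $F$ and $f'_x$ are factorizable away from $\Sigma$ and spherical outside $S$. Then
\[
|L(F,\tau,x)|^2=2^\beta\Delta^S\,\langle f,f\rangle\,\langle f'_x,f'_x\rangle\,\CL^S(\pi,\tau_x)\,Z_\infty(x)\,Z_p(x)\,I^*_\Sigma(F_\Sigma,f'_{x,\Sigma}),
\]
where $Z_v(x)=I^*_v(f_v,f'_{x,v})$. The right side is read as $0$ if $f$ or $f'_x$ vanishes.

Moreover, $L(F,\tau,x)$ is an algebraic number whenever $f'_x$ is rational over $\Qbar$, in the sense that $P(\cdot,f'_x)$ takes algebraic values on the $\Qbar$-rational holomorphic cusp forms of weight $\kappa'_b$.
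\end{thm}

\begin{proof}
The vector $f$ differs from $F$ only at $p$ and $\infty$, so Theorem \ref{II} applies to $f$ and $f'_x$. Their period is $L(F,\tau,x)$ by Theorem \ref{period}. For the last assertion, the form $f|_{G'}$ is rational over $\Qbar$ by \eqref{field} and \eqref{twist}.
\end{proof}

\begin{remark}
The computation in Lemma \ref{hol} also determines the archimedean factor, which was left open in \cite[\S8.2]{H}. Under $G'(\RR)$, the vector $f_\infty$ generates a copy of $\DD_{\kappa'_b}$, and it is the highest weight vector of the lowest $\fk'$-type. The vector $f'_{x,\infty}$ is the complex conjugate of such a vector. By Schur orthogonality, $Z_\infty(x)$ is the inverse of the formal degree of $\DD_{\kappa'_b}$.
\end{remark}

\subsection{Comparison with the original statement}\label{compare}

\subsubsection*{The vector at $p$}
Theorem 7.4 of \cite{H} is written with $f=\delta^{\kappa,\kappa'}(F)$, and \cite[\S8.1]{H} explains that $F$ should be $p$-depleted. Formula \eqref{twist} makes the vector explicit. For $\chi\neq1$ the twist is needed because $P(X^bF,f'_x)=0$, as one sees from the action of $T'(\Zp)$.

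For $\chi=1$ nothing is lost by depleting. Suppose that some $\tilde L\in\TT$ takes the undepleted value $P(X^bF,f'_x)$ at every point of type $(b,1)$, for all $b\geq0$. We claim that $L(F,\tau)$ does too. At such a point, the difference $d=\tilde L-L(F,\tau)$ has the value $\ell_x(\int_{p\Zp}a^b\,d\mu_F)$, which is divisible by $p^b$. With $\TT$ finite flat as in \S\ref{gor}, each non-leading coefficient of the characteristic polynomial of $d$ is then divisible by $p^b$ in weight $\kappa'_b$. Replace $b$ by $b+(p-1)p^j$ and let $j\to\infty$. These coefficients vanish in weight $\kappa'_b$, so $x(d)=0$.

\subsubsection*{Normalizations}
The factor $\langle f'_x,f'_x\rangle$ is printed with exponent $2$ in \cite{H}, but homogeneity in $f'_x$ requires the exponent $1$. When the ramified component $f'_S$, which is our $f'_{x,\Sigma}$, is a pure tensor, $I^*_\Sigma$ is the product of local integrals given there. When it is a sum of pure tensors, the expression in \cite{H} must include the cross terms and the norms, as $I^*_\Sigma$ does.

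\subsubsection*{Algebraicity}
Some rationality condition on $f'_x$ is necessary, since $\omega$ can be multiplied by a transcendental unit of $\CO$. In \cite[\S7]{H} one takes $f'_x=\bar h/\langle h,h\rangle$, with $h$ holomorphic and rational over $\Qbar$, and multiplicity one is assumed. This implies our condition. Indeed, the irreducible $G'(\ad_f)$-module generated by $h$ is defined over $\Qbar$, and so is its orthogonal complement, which is the sum of the other isotypic components. By Schur's lemma, the Petersson product on that module is a scalar multiple of a $\Qbar$-rational pairing. Hence $\langle g,h\rangle/\langle h,h\rangle\in\Qbar$ for every rational $g$.

\subsubsection*{Temperedness}
Harris takes all the representations involved to be tempered, as is needed for the local integrals to converge. He also assumes stability or a supercuspidal place, in order to quote the cases of Theorem \ref{II} known at the time. After \cite{BCZ}, this further assumption can be dropped.

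\section{Remaining questions}

\subsection{The factor at $p$}
Formula \eqref{twist} specifies $f_p$, but we have not evaluated $Z_p(x)$. For $U(2,1)\times U(1,1)$, an interpolation formula with explicit modified Euler factors is proved in \cite{HHY}. It would be useful to have one in every signature.

\subsection{Other weights}
The proof of Lemma \ref{hol} uses the fact that $E_{in}$ kills $F$ for $r<i<n$. The other constituents of $\DD_\kappa|_{\fg'}$ involve other vectors of $M_\kappa$, for which this can fail. We do not know whether the periods attached to them admit an equally direct interpolation.

\end{document}
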